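\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\VV{\mathcal V}
\def\JJ{\mathcal J}
\def\ve{\varepsilon}
\def\loc{\mathrm{loc}}

\numberwithin{equation}{section}

\begin{document}

\title{Sobolev algebras via the coarea formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Cianchi, Pick and Slav\'ikov\'a
which determines when the Sobolev space associated with a
rearrangement-invariant norm is a Banach algebra on all domains obeying a
prescribed isoperimetric inequality. The sufficiency of their condition is
obtained by inserting two weights into one consequence of the coarea formula.
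Neither higher-order embedding theorems nor optimal target spaces are needed.
Necessity is proved under a weaker hypothesis than before, which only says
that the class of domains in question is not empty.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

On a bounded Lipschitz domain, the Sobolev space $W^{m,p}$ is closed under
multiplication exactly when all of its elements are bounded; see \cite{MS}.
Boundedness takes care of the two extreme terms in the Leibniz formula for
$\nabla^m(uv)$, and the other terms can be estimated by the
Gagliardo--Nirenberg inequalities \cite{Ni}. Cianchi, Pick and Slav\'ikov\'a
\cite{CPS2} found the form that this criterion takes when the domain is
irregular and $L^p$ gives way to an arbitrary rearrangement-invariant space.
The purpose of this note is to prove their theorem by first-order arguments
alone.

Throughout, a domain is a connected open set $\Omega\subset\R^n$, $n\ge2$,
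with $|\Omega|=1$, and $n'=\frac n{n-1}$. Let $\|\cdot\|_{X(0,1)}$ be a
rearrangement-invariant function norm, with associate norm
$\|\cdot\|_{X'(0,1)}$ (see Section~\ref{S:background}). For $m\in\N$, the
space $\VV^mX(\Omega)$ consists of those $u\in W^{m,1}_{\loc}(\Omega)$ for
which $|\nabla^mu|\in X(\Omega)$. It is a Banach space with the norm
\[
\|u\|_{\VV^mX(\Omega)}=\sum_{k=0}^{m-1}\|\nabla^ku\|_{L^1(B)}
+\|\nabla^mu\|_{X(\Omega)},
\]
where $B\subset\Omega$ is a ball. By the Poincar\'e inequality, different
balls give equivalent norms. One calls $\VV^mX(\Omega)$ a Banach algebra if
\begin{equation}\label{E:algebra}
\|uv\|_{\VV^mX(\Omega)}\le C\|u\|_{\VV^mX(\Omega)}\|v\|_{\VV^mX(\Omega)}
\end{equation}
for some constant $C$ and all $u,v\in\VV^mX(\Omega)$.

The geometry of $\Omega$ enters through its isoperimetric function
\[
I_\Omega(s)=\inf\{P(E,\Omega):E\subset\Omega,\ s\le|E|\le\tfrac12\},
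\qquad s\in(0,\tfrac12],
\]
where $P(E,\Omega)$ is the perimeter of $E$ in $\Omega$. For a non-decreasing
function $I:(0,1)\to(0,\infty)$, let $\JJ_I$ be the class of domains such that
\begin{equation}\label{E:class}
I_\Omega(s)\ge cI(cs)\qquad\text{for }s\in(0,\tfrac12],
\end{equation}
with some $c\in(0,1]$ depending on $\Omega$.

\begin{theorem}\label{T:main}
Let $m,n\in\N$, $n\ge2$, let $\|\cdot\|_{X(0,1)}$ be a
rearrangement-invariant function norm, and let $I:(0,1)\to(0,\infty)$ be
non-decreasing.

\textup{(i)} If
\begin{equation}\label{E:cond}
\bigg\|\frac1{I(t)}\bigg(\int_0^t\frac{ds}{I(s)}\bigg)^{m-1}
\bigg\|_{X'(0,1)}<\infty,
\end{equation}
then $\VV^mX(\Omega)$ is a Banach algebra for every $\Omega\in\JJ_I$.

\textup{(ii)} Suppose that
\begin{equation}\label{E:nonempty}
\limsup_{t\to0^+}\frac{I(t)}{t^{1/n'}}<\infty.
\end{equation}
If $\VV^mX(\Omega)$ is a Banach algebra for every $\Omega\in\JJ_I$, then
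\eqref{E:cond} holds.
\end{theorem}

\begin{remark}\label{R:hypothesis}
Theorem~\ref{T:main} contains \cite[Theorem~1.3]{CPS2}. There, part (ii) is
stated for functions $I$ such that $I(t)/t^{1/n'}$ is equivalent to a
non-decreasing function, which implies \eqref{E:nonempty}. Condition
\eqref{E:nonempty} is strictly weaker. Indeed, if $t_j=2^{-j^2}$ and
$I=t_j^{1/n'}$ on $[t_j,t_{j-1})$ for $j\in\N$, then the quotient has lower
limit $0$ and upper limit $1$ at the origin. In fact, \eqref{E:nonempty} holds
if and only if $\JJ_I\ne\emptyset$. One implication is seen by testing
\eqref{E:class} with small balls, and the other comes out of the proof of
part (ii).
\end{remark}

The next two statements recover Corollary~1.6 and Theorem~1.1 of \cite{CPS2}.
In both, $m$, $n$ and $X$ are as above, and an arrow denotes a continuous
embedding.

\begin{corollary}\label{C:linfty}
Let $I:(0,1)\to(0,\infty)$ be non-decreasing. Then $\VV^mX(\Omega)$ is a
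Banach algebra for every $\Omega\in\JJ_I$ if and only if
$\VV^mX(\Omega)\to L^\infty(\Omega)$ for every $\Omega\in\JJ_I$.
\end{corollary}

\begin{corollary}\label{C:john}
Let $\Omega$ be a domain such that $I_\Omega(s)\ge cs^{1/n'}$ for some $c>0$.
Then $\VV^mX(\Omega)$ is a Banach algebra if and only if
$\|t^{-1+m/n}\|_{X'(0,1)}<\infty$.
\end{corollary}

Every John domain satisfies the hypothesis of Corollary~\ref{C:john}; see
\cite[Section~2]{CPS1}.

Let us compare the two proofs of Theorem~\ref{T:main}. In \cite{CPS2},
part (i) rests on three results of \cite{CPS1}: the higher-order reduction
principle (Theorem~5.1), the description of optimal targets (Theorem~5.4), and
the fact that the relevant kernel operators need only be tested on monotone
functions (Corollary~9.8; see also \cite{Pe}). A pointwise bound for these
operators embeds the optimal targets into convexifications of $X$, and the
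algebra property is then reached through product estimates of lower order.
For part (ii), the function $I$ is regularized so that Maz'ya's estimates for
domains of revolution with a convex profile \cite[Section~5.3.3]{Mabook} can
be quoted. Gagliardo--Nirenberg inequalities have since been established for
all rearrangement-invariant spaces on $\R^n$ \cite{LRS}. They do not provide a
shortcut, because a domain in $\JJ_I$ need not have the extension property.

None of these results is used below. Part (i) is derived from the weighted
coarea inequality \eqref{E:basic}. One choice of the weight shows that $u$ is
bounded and controls the level sets of its intermediate derivatives. A second
choice converts this control into a bound for $|\nabla^ku|^{m/k}$ in
$X(\Omega)$. In part (ii), a slicing argument gives the isoperimetric
inequality for a profile which is merely monotone.

Several ingredients are borrowed. Combining the coarea formula with an
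isoperimetric inequality goes back to Maz'ya \cite{Ma1960} and to Federer and
Fleming \cite{FF}, and \eqref{E:basic} is a version of the
P\'olya--Szeg\H o principle; compare \cite{MM}. The passage from weak to
strong estimates by truncation is also due to Maz'ya; see
\cite{Mabook,BCLS,MMP}. Our choice of the truncation level is modelled on
Hedberg's balancing argument \cite{He}. Iteration of first-order inequalities
and the use of non-increasing majorants occur in \cite{CPS1}. The powers $m/k$
appear in \cite{CPS2}, which is also the source of the shape of the domain and
the test functions in part (ii), and of Lemma~\ref{L:powers}. The slicing is
in the spirit of Loomis and Whitney \cite{LW}. What is added here is the
direct route through Lemmas~\ref{L:weights} and~\ref{L:key}, together with
Lemma~\ref{L:domain}.

\section{Background}\label{S:background}

The letter $C$ stands for constants that may change from line to line and do
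not depend on the functions or sets being estimated. We write
$s_+=\max\{s,0\}$. The array $\nabla^ku$ lists all the derivatives
$\partial_{i_1}\cdots\partial_{i_k}u$, so that
$\big|\nabla|\nabla^ku|\big|\le|\nabla^{k+1}u|$ a.e.

Our reference for function spaces is \cite{BS}. The decreasing rearrangement
of $f$ is $f^*(t)=\inf\{\lambda\ge0:|\{|f|>\lambda\}|\le t\}$. A
rearrangement-invariant function norm $\|\cdot\|_{X(0,1)}$ is a Banach
function norm whose value at $f$ depends only on $f^*$, and
$\|f\|_{X(\Omega)}=\|f^*\|_{X(0,1)}$. The associate norm
\[
\|g\|_{X'(0,1)}=\sup\bigg\{\int_0^1|fg|\,dt:\|f\|_{X(0,1)}\le1\bigg\}
\]
is a norm of the same kind. One has $L^\infty\to X\to L^1$. For $\kappa>0$,
the dilation $f\mapsto f(\kappa\,\cdot)$, with $f$ extended by zero, is
bounded on $X(0,1)$. We shall use the Hardy--Littlewood inequality
$\int|fg|\le\int_0^1f^*g^*$, and the Hardy--Littlewood--P\'olya principle:
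if $\int_0^tf^*\le\int_0^tg^*$ for all $t$, then $\|f\|_X\le\|g\|_X$. The
latter is needed in the following form. If $f,g\ge0$ and
\begin{equation}\label{E:major}
\int_\Omega(f-\theta)_+\,dx\le\int_\Omega(g-\theta)_+\,dx
\qquad\text{for every }\theta>0,
\end{equation}
then
\begin{equation}\label{E:HLP}
\|f^q\|_{X(\Omega)}\le\|g^q\|_{X(\Omega)}\qquad\text{for every }q\ge1.
\end{equation}
Indeed, by Taylor's formula,
\[
(s^q-\tau^q)_+=q\tau^{q-1}(s-\tau)_+
+q(q-1)\int_\tau^\infty\theta^{q-2}(s-\theta)_+\,d\theta .
\]
Hence \eqref{E:major} passes from $f,g$ to $f^q,g^q$, and it remains to recall
that $\int_0^tF^*=\inf_{\theta>0}\{t\theta+\int_\Omega(F-\theta)_+\}$ for
$F\ge0$.

We also need four textbook facts about weak derivatives and perimeters.

\emph{The Leibniz rule.} If $u,v\in W^{m,1}_{\loc}(\Omega)$ and
$|\nabla^iu||\nabla^jv|\in L^1_{\loc}(\Omega)$ whenever $i+j\le m$, then
$uv\in W^{m,1}_{\loc}(\Omega)$ and the Leibniz formula holds. This follows by
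induction from the case $m=1$ \cite[Section~7.3]{GT}.

\emph{The coarea formula.} If $w\in W^{1,1}_{\loc}(\Omega)$ and $\phi\ge0$ is
a Borel function, then
\begin{equation}\label{E:coarea}
\int_\Omega\phi(w)|\nabla w|\,dx
=\int_{\R}\phi(\lambda)P(\{w\ge\lambda\},\Omega)\,d\lambda;
\end{equation}
apply \cite[Theorem~3.40]{AFP} to the truncations of $w$.

\emph{The relative isoperimetric inequality.} If $G\subset\R^d$ is bounded,
open and convex, $E\subset G$ and $0<|E|<|G|$, then
\begin{equation}\label{E:relative}
\min\{|E|,|G\setminus E|\}^{\frac{d-1}d}\le CP(E,G),
\end{equation}
with a constant that is unchanged when $G$ is dilated \cite{AFP,Mabook}. For
$d=1$ this reads $P(E,G)\ge1$, and holds in unbounded intervals as well.

\emph{Slicing.} Write $x=(y,r)\in\R^{n-1}\times\R$, and put
$E^y=\{r:(y,r)\in E\}$ and $E_r=\{y:(y,r)\in E\}$. For measurable
$E\subset\Omega$,
\begin{equation}\label{E:slicing}
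\int_{\R^{n-1}}P(E^y,\Omega^y)\,dy\le P(E,\Omega),\qquad
\int_{\R}P(E_r,\Omega_r)\,dr\le P(E,\Omega).
\end{equation}
The analogous inequalities for the variation of a smooth function follow from
Fubini's theorem. They carry over to $\chi_E$ by approximation
\cite[Theorem~3.9]{AFP}, lower semicontinuity and Fatou's lemma.

\section{Key first-order inequalities}\label{S:key}

In this section $I:(0,1]\to(0,\infty)$ is non-decreasing, and
\[
J(t)=\int_0^t\frac{ds}{I(s)}
\]
is assumed to be finite. Thus $J$ is increasing and concave, $J(0)=0$, and
\begin{equation}\label{E:IJ}
t\le I(t)J(t).
\end{equation}
For $k\in\N$ and $t\in(0,1]$, set
\[
h_k(t)=\frac{J(t)^{k-1}}{I(t)},\qquad
\rho_k(t)=\sup_{t\le s\le1}h_k(s),\qquad
N_k(f)=\int_0^1|f|^*(s)\rho_k(s)\,ds.
\]
The function in \eqref{E:cond} is $h_m$. It need not be monotone, which is the
reason for introducing the non-increasing functions $\rho_k$.

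\begin{lemma}\label{L:weights}
Let $k\in\N$. Then $\|\rho_k\|_{X'(0,1)}\le C\|h_k\|_{X'(0,1)}$, and
\begin{equation}\label{E:weights}
\int_0^t\rho_k(r)\,dr\le I(t)\rho_{k+1}(t)\qquad\text{for }t\in(0,1].
\end{equation}
\end{lemma}

\begin{proof}
Let $t\le s\le1$. Since $J$ is concave and $I$ is non-decreasing,
$h_k\ge3^{1-k}h_k(s)$ on $(s/3,s)$, an interval longer than $t/2$. Hence
$\rho_k(t)\le3^{k-1}h_k^*(t/2)$, which gives the first assertion.

Next, let $r\le t$. If $r\le s\le t$, then
$I(r)h_k(s)\le J(t)^{k-1}\le I(t)\rho_k(t)$. The same bound for $I(r)h_k(s)$
is obvious if $s\ge t$. Therefore $\rho_k(r)\le I(t)\rho_k(t)/I(r)$, and
\[
\int_0^t\rho_k(r)\,dr\le I(t)\rho_k(t)J(t)\le I(t)\rho_{k+1}(t).\qedhere
\]
\end{proof}

Given a nonnegative $w\in W^{1,1}_{\loc}(\Omega)$, write
$S=\|w\|_{L^\infty(\Omega)}\in[0,\infty]$ and
$\mu(\lambda)=|\{w\ge\lambda\}|$. We call $w$ \emph{admissible} if
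\[
P(\{w\ge\lambda\},\Omega)\ge I(\mu(\lambda))\qquad\text{for }0<\lambda<S.
\]

\begin{lemma}\label{L:basic}
If $w$ is admissible and $\rho:(0,1]\to[0,\infty)$ is non-increasing, then
\begin{equation}\label{E:basic}
\int_0^SI(\mu(\lambda))\rho(\mu(\lambda))\,d\lambda
\le\int_0^1|\nabla w|^*(t)\rho(t)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=\rho\circ\mu$ on $(0,S)$ and $\phi=0$ elsewhere. By
\eqref{E:coarea}, the left-hand side is at most
$\int_\Omega\phi(w)|\nabla w|\,dx$. The set $\{\phi(w)>\rho(t)\}$ lies in the
union of the nested sets $\{w\ge\lambda\}$ with $\mu(\lambda)<t$, so its
measure is at most $t$. Thus $\phi(w)^*\le\rho$, and the Hardy--Littlewood
inequality completes the proof.
\end{proof}

The next lemma is the heart of the matter.

\begin{lemma}\label{L:key}
Let $w$ be admissible and let $k\in\N$. Then
\begin{equation}\label{E:step}
\|w\|_{L^\infty(\Omega)}\le N_1(\nabla w)\qquad\text{and}\qquad
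N_k(w)\le N_{k+1}(\nabla w).
\end{equation}
If $N_{k+1}(\nabla w)\le1$, then, for every $m\ge k+1$ and every
rearrangement-invariant function norm $\|\cdot\|_{X(0,1)}$,
\begin{equation}\label{E:power}
\big\|(w/2)^{\frac mk}\big\|_{X(\Omega)}
\le\big\||\nabla w|^{\frac m{k+1}}\big\|_{X(\Omega)}.
\end{equation}
\end{lemma}

\begin{proof}
Since $I\rho_{j+1}\ge J^j$, inequality \eqref{E:basic} with $\rho=\rho_{j+1}$
gives
\begin{equation}\label{E:levels}
\int_0^SJ(\mu(\lambda))^j\,d\lambda\le N_{j+1}(\nabla w)
\qquad\text{for }j=0,1,2,\dots
\end{equation}
The case $j=0$ is the first inequality in \eqref{E:step}. The second one
follows from \eqref{E:weights} and \eqref{E:basic}, because
$N_k(w)=\int_0^S\int_0^{\mu(\lambda)}\rho_k(t)\,dt\,d\lambda$.

Now let $N_{k+1}(\nabla w)\le1$ and $p=1+\frac1k$. By \eqref{E:levels} and the
monotonicity of $\mu$, we have $\lambda J(\mu(\lambda))^k\le1$. Together with
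\eqref{E:IJ}, this yields
\begin{equation}\label{E:weak}
J(\mu(\lambda))\le\lambda^{1-p}\quad\text{and}\quad
\lambda^{p-1}\mu(\lambda)\le I(\mu(\lambda))
\qquad\text{for }0<\lambda<S.
\end{equation}
Fix $a>0$ with $2a<S$, put $A=I(\mu(2a))$, and apply \eqref{E:basic} with
\[
\rho(t)=\min\Big\{1,\frac A{I(t)}\Big\}\chi_{(0,\mu(a)]}(t).
\]
The integrand on the left equals $A$ on $(a,2a)$ and $I(\mu(\lambda))$ on
$(2a,S)$. On the right, use $|\nabla w|^*\le a^p+(|\nabla w|^*-a^p)_+$,
$\int_0^1\rho\le AJ(\mu(a))$ and $\rho\le1$. The outcome is
\[
aA+\int_{2a}^SI(\mu(\lambda))\,d\lambda
\le a^pAJ(\mu(a))+\int_\Omega(|\nabla w|-a^p)_+\,dx.
\]
By \eqref{E:weak}, $a^pAJ(\mu(a))\le aA$, so the first term on each side can
be dropped. The second inequality in \eqref{E:weak} and the bound $p\le2^p$
now give
\[
\int_\Omega\big((w/2)^p-a^p\big)_+\,dx
=\frac p{2^p}\int_{2a}^S\lambda^{p-1}\mu(\lambda)\,d\lambda
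\le\int_\Omega(|\nabla w|-a^p)_+\,dx.
\]
If $2a\ge S$, the leftmost integral vanishes. Hence \eqref{E:major} holds with
$f=(w/2)^p$ and $g=|\nabla w|$, and \eqref{E:power} is \eqref{E:HLP} with
$q=\frac m{k+1}$.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:main}, part \textup{(i)}]
Condition \eqref{E:cond} forces $1/I$ to be integrable near $0$. For $m=1$
this is because $X'\to L^1$, and for $m\ge2$ because functions in $X'$ are
finite a.e. Let $\Omega$ satisfy \eqref{E:class}, and set $\delta=|B|/2$ and
$\kappa=c\delta$. If $E\subset\Omega$ and $0<|E|\le1-\delta$, then both $E$
and $\Omega\setminus E$ have measure at least $\delta|E|$, whence
$P(E,\Omega)\ge I_\Omega(\delta|E|)\ge\kappa I(\kappa|E|)$. Replacing $I(t)$
by $\kappa I(\kappa t)$ turns $h_m(t)$ into $\kappa^{1-2m}h_m(\kappa t)$, and
so preserves \eqref{E:cond}. We may therefore assume that $I$ is as in
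Section~\ref{S:key}, and that
\begin{equation}\label{E:iso}
P(E,\Omega)\ge I(|E|)\qquad\text{whenever }0<|E|\le1-\delta.
\end{equation}

Let $\|u\|_{\VV^mX(\Omega)}\le\ve\delta$, with $\ve\in(0,1]$ to be chosen. Put
$g_k=|\nabla^ku|$ for $0\le k\le m$, and $w_k=(g_k-\ve)_+$ for $0\le k<m$. By
Chebyshev's inequality, $w_k$ vanishes on at least half of $B$. It is thus
admissible, by \eqref{E:iso}, and $|\nabla w_k|\le g_{k+1}$.
Lemma~\ref{L:weights} and \eqref{E:step} give
\begin{align*}
N_m(g_m)&\le\|g_m\|_{X(\Omega)}\|\rho_m\|_{X'(0,1)}\le C\ve,\\
N_k(g_k)&\le N_k(w_k)+\ve\int_0^1\rho_k\,dt\le N_{k+1}(g_{k+1})+C\ve
\qquad\text{for }1\le k<m.
\end{align*}
Hence we can fix $\ve$, independently of $u$, so that $N_k(g_k)\le1$ for
$1\le k\le m$. Since $g_k\le w_k+1$, Lemma~\ref{L:key} shows that
$\|u\|_{L^\infty(\Omega)}\le2$, and that
\[
\big\|g_k^{m/k}\big\|_{X(\Omega)}
\le C\Big(1+\big\|g_{k+1}^{m/(k+1)}\big\|_{X(\Omega)}\Big)
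\qquad\text{for }1\le k<m.
\]
Descending from $k=m$, we find that $\|g_k^{m/k}\|_{X(\Omega)}\le C$ for
$1\le k\le m$.

Suppose now that both $u$ and $v$ have norm at most $\ve\delta$, and let
\[
G=1+\sum_{k=1}^m\big(|\nabla^ku|^{m/k}+|\nabla^kv|^{m/k}\big).
\]
Then $\|G\|_{X(\Omega)}\le C$, and $|\nabla^ku|,|\nabla^kv|\le2G^{k/m}$ for
$0\le k\le m$. Consequently, $|\nabla^iu||\nabla^jv|\le4G$ whenever
$i+j\le m$. By the Leibniz rule, $uv\in W^{m,1}_{\loc}(\Omega)$ and
$|\nabla^k(uv)|\le CG$ for $0\le k\le m$. Thus
$\|uv\|_{\VV^mX(\Omega)}\le C$, and \eqref{E:algebra} follows by homogeneity.
\end{proof}

Part (ii) requires two lemmas. The first one supplies the domain.

\begin{lemma}\label{L:domain}
Let $I:(0,1)\to(0,\infty)$ be non-decreasing, left-continuous, constant on
$[\frac14,1)$, and such that $I(t)\le Ct^{1/n'}$. Set
$L=\int_0^1ds/I(s)\in(0,\infty]$, and define the decreasing bijection
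$M:(0,L)\to(0,1)$ by
\[
\int_{M(r)}^1\frac{ds}{I(s)}=r.
\]
Let $D_r\subset\R^{n-1}$ be the open ball of measure $I(M(r))$ centred at the
origin. Then
\[
\Omega=\{(y,r):0<r<L,\ y\in D_r\}
\]
belongs to $\JJ_I$, and $(y,r)\mapsto M(r)$ is a measure-preserving map of
$\Omega$ onto $(0,1)$.
\end{lemma}

\begin{proof}
The function $I\circ M$ is positive, non-increasing and right-continuous, so
$\Omega$ is open and connected. The substitution $t=M(r)$, $dr=-dt/I(t)$,
shows that the map in question preserves measure. In particular,
$|\Omega|=1$. The part of $\Omega$ where $M(r)>\frac14$ is a bounded cylinder
$Q=D\times(0,r_0)$ of measure $\frac34$, and each nonempty fibre $\Omega^y$ is
an interval containing $(0,r_0)$.

Let $E\subset\Omega$, with $s=|E|\in(0,\frac12]$ and $P=P(E,\Omega)<\infty$.
As $I$ is non-decreasing, it suffices to prove that
\begin{equation}\label{E:goal}
I(s/2)\le CP.
\end{equation}
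Since $|Q\setminus E|\ge\frac14$, inequality \eqref{E:relative} in $Q$ gives
$|E\cap Q|\le CP$. Consider the projection $F=\{y:|E^y|>0\}$. If $y\in F$,
then either $P(E^y,\Omega^y)\ge1$, or $E^y$ has full measure in $\Omega^y$,
and hence in $(0,r_0)$. By \eqref{E:slicing} and Fubini's theorem,
\[
|E_r|\le|F|\le P+|E\cap Q|/r_0\le C_1P\qquad\text{for a.e. }r,
\]
with $C_1$ independent of $E$.

If $I(s/2)\le2C_1P$, then \eqref{E:goal} holds. Otherwise,
$|E_r|\le\frac12|D_r|$ for a.e.\ $r$ such that $M(r)>s/2$. For these $r$,
inequality \eqref{E:relative} in $D_r$ yields
\[
|E_r|\le C|E_r|^{\frac1{n-1}}P(E_r,D_r)\le CP^{\frac1{n-1}}P(E_r,D_r).
\]
The part of $\Omega$ where $M(r)\le s/2$ has measure $s/2$. Integrating over
the remaining values of $r$ and using \eqref{E:slicing}, we obtain
$s/2\le CP^{n'}$. Hence $I(s/2)\le Cs^{1/n'}\le CP$ in this case too.
\end{proof}

The second lemma is the usual spectral radius argument, as in
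\cite[Theorem~4.5]{CPS2}.

\begin{lemma}\label{L:powers}
If $\Omega$ is a domain and $\VV^mX(\Omega)$ is a Banach algebra, then
$\VV^mX(\Omega)\to L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
Let $C$ be the constant in \eqref{E:algebra}. For each ball $B'\subset\Omega$
there is a constant $C'$ such that
\[
\|u^j\|_{L^1(B')}\le C'\|u^j\|_{\VV^mX(\Omega)}
\le C'C^{j-1}\|u\|_{\VV^mX(\Omega)}^j\qquad\text{for }j\in\N.
\]
Taking $j$-th roots and letting $j\to\infty$, we get
$\|u\|_{L^\infty(B')}\le C\|u\|_{\VV^mX(\Omega)}$, a bound that does not
depend on $B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}, part \textup{(ii)}]
Let $I_0(t)$ be the left limit of $I$ at $\min\{t,\frac14\}$. Then
$I(t/4)\le I_0(t)\le I(t)$. Hence $\JJ_{I_0}=\JJ_I$, and \eqref{E:cond} for
$I_0$ implies \eqref{E:cond} for $I$. In view of \eqref{E:nonempty}, we may
thus assume that $I$ is as in Lemma~\ref{L:domain}. Let $\Omega$ be the domain
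constructed there, and take the ball $B$ inside the cylinder $Q$.

For a nonnegative $f\in X(0,1)$, define
\[
u(x)=\frac1{(m-1)!}\int_0^{x_n}(x_n-r)^{m-1}f(M(r))\,dr
\qquad\text{for }x\in\Omega.
\]
We have $\int_0^bf(M(r))\,dr=\int_{M(b)}^1f(t)\,dt/I(t)<\infty$ for $0<b<L$.
Therefore $u\in W^{m,1}_{\loc}(\Omega)$, and
$|\nabla^ku|\le C\|f\|_{L^1(0,1)}$ in $Q$ for $k<m$. Moreover,
$|\nabla^mu|=f(M(x_n))$ is equimeasurable with $f$. Thus
$\|u\|_{\VV^mX(\Omega)}\le C\|f\|_{X(0,1)}$. By Lemma~\ref{L:powers}, and by
monotone convergence as $x_n\to L$,
\begin{align*}
C\|f\|_{X(0,1)}\ge(m-1)!\,\|u\|_{L^\infty(\Omega)}
&=\int_0^L(L-r)^{m-1}f(M(r))\,dr\\
&=\int_0^1\frac{f(t)}{I(t)}\bigg(\int_0^t\frac{ds}{I(s)}\bigg)^{m-1}dt.
\end{align*}
This is valid also for $L=\infty$, with the conventions $\infty^0=1$ and
$0\cdot\infty=0$. Taking the supremum over $\|f\|_{X(0,1)}\le1$ gives
\eqref{E:cond}.
\end{proof}

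\begin{proof}[Proof of Corollary~\ref{C:linfty}]
One implication is Lemma~\ref{L:powers}. For the other, we may assume that
$\JJ_I\ne\emptyset$, so that \eqref{E:nonempty} holds. The preceding proof
used the algebra property only through the embedding into $L^\infty(\Omega)$.
Hence \eqref{E:cond} holds, and part (i) of Theorem~\ref{T:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:john}]
If $I(t)=t^{1/n'}$, then $h_m(t)=n^{m-1}t^{-1+m/n}$, so the condition is
sufficient by Theorem~\ref{T:main}. It holds trivially if $m\ge n$. Assume,
then, that $m<n$, that $\VV^mX(\Omega)$ is a Banach algebra, and, after a
translation, that $0\in\Omega$. Choose $\zeta\in C_c^\infty(\{|x|<1\})$ with
$\zeta(x)=1$ for $|x|\le\frac12$. Given $\sigma\in(0,1)$ and a nonnegative
non-increasing $f\in X(0,1)$, extended by zero, consider the smooth function
\[
u(x)=\int_\sigma^1\zeta(x/r)f(r^n)r^{m-1}\,dr.
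\]
Only the values $r\in(|x|,2|x|)$ contribute to $\nabla^mu(x)$, whence
$|\nabla^mu(x)|\le Cf(|x|^n)$. By Fubini's theorem,
$\|\nabla^ku\|_{L^1(\R^n)}\le C\|f\|_{L^1(0,1)}$ for $k<m$. The decreasing
rearrangement of $f(|x|^n)$ on $\R^n$ is a dilation of $f$, so
$\|u\|_{\VV^mX(\Omega)}\le C\|f\|_{X(0,1)}$. Lemma~\ref{L:powers} now gives
\[
\frac1n\int_{\sigma^n}^1f(t)t^{-1+\frac mn}\,dt=u(0)\le C\|f\|_{X(0,1)},
\]
with $C$ independent of $\sigma$. Let $\sigma\to0$. Since $t^{-1+m/n}$
decreases, the Hardy--Littlewood inequality extends the resulting estimate to
all nonnegative $f\in X(0,1)$. Hence $\|t^{-1+m/n}\|_{X'(0,1)}<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara,
\textit{Functions of bounded variation and free discontinuity problems},
Oxford University Press, Oxford, 2000.

\bibitem{BCLS} D.~Bakry, T.~Coulhon, M.~Ledoux and L.~Saloff-Coste,
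\textit{Sobolev inequalities in disguise},
Indiana Univ. Math. J. \textbf{44} (1995), 1033--1074.

\bibitem{BS} C.~Bennett and R.~Sharpley,
\textit{Interpolation of operators}, Academic Press, Boston, 1988.

\bibitem{CPS1} A.~Cianchi, L.~Pick and L.~Slav\'ikov\'a,
\textit{Higher-order Sobolev embeddings and isoperimetric inequalities},
Adv. Math. \textbf{273} (2015), 568--650.

\bibitem{CPS2} A.~Cianchi, L.~Pick and L.~Slav\'ikov\'a,
\textit{Banach algebras of weakly differentiable functions},
J. Anal. Math. \textbf{138} (2019), 473--511.
Statements are numbered as in arXiv:1512.03198.

\bibitem{FF} H.~Federer and W.~H.~Fleming,
\textit{Normal and integral currents},
Ann. of Math. \textbf{72} (1960), 458--520.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger,
\textit{Elliptic partial differential equations of second order},
2nd ed., Springer, Berlin, 1983.

\bibitem{He} L.~I.~Hedberg,
\textit{On certain convolution inequalities},
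Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{LRS} K.~Le\'snik, T.~Roskovec and F.~Soudsk\'y,
\textit{Gagliardo--Nirenberg inequality via a new pointwise estimate},
arXiv:2403.07096.

\bibitem{LW} L.~H.~Loomis and H.~Whitney,
\textit{An inequality related to the isoperimetric inequality},
Bull. Amer. Math. Soc. \textbf{55} (1949), 961--962.

\bibitem{MM} J.~Mart\'in and M.~Milman,
\textit{Pointwise symmetrization inequalities for Sobolev functions and
applications}, Adv. Math. \textbf{225} (2010), 121--199.

\bibitem{MMP} J.~Mart\'in, M.~Milman and E.~Pustylnik,
\textit{Sobolev inequalities: symmetrization and self-improvement via
truncation}, J. Funct. Anal. \textbf{252} (2007), 677--695.

\bibitem{Ma1960} V.~G.~Maz'ya,
\textit{Classes of domains and imbedding theorems for function spaces},
Dokl. Akad. Nauk SSSR \textbf{133} (1960), 527--530.

\bibitem{Mabook} V.~G.~Maz'ya,
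\textit{Sobolev spaces with applications to elliptic partial differential
equations}, Springer, Heidelberg, 2011.

\bibitem{MS} V.~G.~Maz'ya and T.~O.~Shaposhnikova,
\textit{Theory of Sobolev multipliers}, Springer, Berlin, 2009.

\bibitem{Ni} L.~Nirenberg,
\textit{On elliptic partial differential equations},
Ann. Scuola Norm. Sup. Pisa \textbf{13} (1959), 115--162.

\bibitem{Pe} D.~Pe\v sa,
\textit{Reduction principle for a certain class of kernel-type operators},
arXiv:1908.06313.

\end{thebibliography}

\end{document}
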